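\documentclass[10pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tpred}{\widehat{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\langle #1\rangle}
\DeclareMathOperator{\opt}{OPT}
\DeclareMathOperator{\cost}{cost}

\title{Best-Possible Learning-Augmented Algorithms\\ for Ski Rental with $n$ Options}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study randomized learning-augmented algorithms for multi-option ski rental. The optimal trade-off between consistency and robustness was recently found for an unbounded number of options. We show that it can be beaten for every finite number $n$ of options, and we determine the improvement asymptotically, with sharp constants. The best competitive ratio is $e-(e/2+o(1))(2\pi/n)^{2/3}$. The best consistency of an $e$-robust algorithm is $e-(2e+o(1))(3n)^{-1/6}$. At each fixed robustness $\rho>e$, the best consistency lies $(\kappa(\rho)+o(1))/n$ below the known curve, for an explicit $\kappa(\rho)>0$. We also give a fully polynomial approximation scheme for the best trade-off of each individual instance.
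\end{abstract}

\section{Introduction}

A \emph{learning-augmented algorithm} receives a prediction that may be wrong. It is judged by its \emph{consistency}, the competitive ratio when the prediction is correct, and its \emph{robustness}, the competitive ratio under an arbitrary prediction.

In the \emph{multi-option ski rental problem}, option $i\in\{1,\dots,n\}$ provides skis for $d_i$ days at cost $c_i$. We must keep renting until a season of unknown length $T$ ends, and we are given a prediction $\Tpred$ of $T$. Shin, Lee, Lee, and An~\cite{SLLA} gave a randomized $e$-competitive algorithm and proved that no smaller constant is possible. Their main theorem is an $(e^\lambda/\lambda)$-robust algorithm whose consistency is $1+\lambda$ for $\lambda<1/e$, and $(e+1)\lambda-\ln\lambda-1$ for $1/e\le\lambda\le1$. Shin, Lee, and An~\cite{SLA} improved this trade-off. Working with the equivalent problem of online bidding, Degryse et al.~\cite{DZDA} then found the optimal trade-off for robustness at least $2/\ln2$, and Lee et al.~\cite{LLLSY} independently found it on the whole range. At robustness $\rho=e^s/s$, where $0<s\le1$, the best consistency is
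\begin{equation}\label{eq:known}
\chi_\infty(\rho)=\begin{cases}(e^s-1)/s,& s\le\ln2,\\
\xi/s,\ \text{ where $\xi\in(1,e]$ solves } \xi(2-\ln\xi)=e^s,& s>\ln 2.\end{cases}
\end{equation}
In particular $\chi_\infty(e)=e$: an algorithm with the best robustness gains nothing from the prediction.

The curve~\eqref{eq:known} is a worst case over all $n$. We determine how much better one can do with $n$ options. Let $\rho_n$ be the best competitive ratio that can be guaranteed on all instances with at most $n$ options. Let $\chi_n(\rho)$ be the best consistency that $\rho$-robust algorithms can guarantee on these instances. For $\alpha\ge0$ with $\alpha^4/4>\theta$, put
\[
I(\alpha,\theta):=8\int_{\alpha^2/2}^\infty\frac{dx}{(x^2-\theta)^2}.
\]

\begin{thm}\label{thm:main}
The following hold as $n\to\infty$.
\begin{enumerate}
\item[(i)] $\rho_n=e-(e/2+o(1))\,(2\pi/n)^{2/3}$.
\item[(ii)] Fix $\theta>-(2\pi)^{2/3}$, and let $\alpha>0$ be the unique solution of $I(\alpha,\theta)=1$. Then
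\[
\chi_n\bigl(\exp(1+\tfrac{\theta}{2}n^{-2/3})\bigr)=e-(e\alpha+o(1))\,n^{-1/6}.
\]
In particular, $\chi_n(e)=e-(2e+o(1))\,(3n)^{-1/6}$.
\item[(iii)] For each fixed $\rho>e$, we have $\chi_n(\rho)=\chi_\infty(\rho)-(\kappa(\rho)+o(1))/n$, where $\kappa(\rho)\in(0,\infty)$ is given by~\eqref{eq:kappa}.
\end{enumerate}
\end{thm}

Both $\rho_n$ and $\chi_n(\rho)$ are nondecreasing in $n$. Hence $\rho_n<e$ and $\chi_n(\rho)<\chi_\infty(\rho)$ for \emph{every} $n$ and \emph{every} $\rho\ge e$.

Section~\ref{sec:alg} presents the algorithms. Their starting point is that a budget lying between two option costs is never needed in full. The difficulty is that options can be combined, so that $n$ options may produce infinitely many distinct optimal costs. We show that a combination always offers another saving: either earlier purchases make its cheap part unnecessary, or the season may end before its last option is bought. Section~\ref{sec:lb} proves the matching lower bounds. They come from a short exchange argument, which replaces the linear programs used in earlier work.

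We do not obtain a formula for $\chi_n(\rho)$ at each fixed $n$. Instead, Section~\ref{sec:comp} shows that the best trade-off of every single instance can be approached within a factor $1+\eps$ in time polynomial in the input size and $1/\eps$. In particular, polynomial-time algorithms attain the bounds of Theorem~\ref{thm:main}.

\paragraph{Related Work}
For the rent-or-buy case, the best randomized ratio is $e/(e-1)$~\cite{KMMO}, and the optimal trade-off is also known~\cite{PSK,WZ}. Deterministic multi-option algorithms appear in~\cite{ZPX,AGKP,SLLA,SLA}. Randomized online bidding was studied without predictions in~\cite{CKNY} and with predictions in~\cite{AS,DZDA,LLLSY}. For the related multislope model, Lotker et al.~\cite{LPR} compute instance-optimal randomized strategies in the additive case. Meng~\cite{Meng} recently characterized the best \emph{deterministic} multislope ratio with $n$ options, without predictions, and placed its distance from $4$ between orders $1/n$ and $n^{-2/3}$. His exponent $2/3$ and ours both come from balancing the range of the prices against their spacing.

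We use several existing ideas. Generating budgets from a randomly shifted profile that solves a delay equation is due to~\cite{DZDA,LLLSY}. The function $P_*$ below is their optimal profile, and the monotone iteration in Section~\ref{sec:lbfixed} follows~\cite{LLLSY}. Rounding budgets up to the predicted optimum and the button problem come from~\cite{SLLA}. Comparing a delay equation near the threshold $1/e$ with a second-order equation is familiar in oscillation theory~\cite{ES}. Our test function for $\rho_n$ is the extremal function of the one-dimensional Nash inequality~\cite{CL}, and the grid of Section~\ref{sec:lbfixed} follows the companding rule of quantization theory~\cite{GN}.

\section{Preliminaries}\label{sec:prelim}

An instance consists of options $(d_i,c_i)\in(\mathbb{Z}_{>0}\cup\{\infty\})\times\mathbb{Q}_{>0}$ and a prediction $\Tpred$. A solution is a sequence of options, whose durations and costs add up. Let $\opt(T)$ be the least cost of covering $T$ days. An algorithm is a distribution over sequences, and it pays for an option exactly when the preceding options cover fewer than $T$ days. It is \emph{$\rho$-robust}, or $\rho$-competitive, if its expected cost is at most $\rho\opt(T)$ for all $T$. It is \emph{$\chi$-consistent} if its expected cost at $T=\Tpred$ is at most $\chi\opt(\Tpred)$. The quantities $\rho_n$ and $\chi_n(\rho)$ are understood as infima.

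Let $D(x)$ be the largest number of days that can be covered at cost at most $x$, and let $b(x)$ be a cheapest solution that covers them. Thus $D(x)\ge T$ if and only if $x\ge\opt(T)$. Let $\fl{x}$ be the largest option cost that is at most $x$, or $0$ if there is none. We write $x_+=\max\{x,0\}$, and $|A|$ for the measure of a set $A\subseteq\R$. The letters $c,C$ without subscripts denote positive constants that do not depend on $n$ or on the instance. Differential equations hold almost everywhere, for locally Lipschitz functions.

The two lemmas of this section are proved in Appendix~\ref{app}. The first is a standard renewal estimate.

\begin{lem}\label{lem:renew}
Let $f$ be a bounded function on $\R$ or on a right half-line, vanishing for large $t$, and let $\zeta\in\R$. There is a unique locally bounded $y$ that equals $\zeta$ for large $t$ and satisfies $y(t)=\int_t^{t+1}(y+f)$. With $w(t):=\zeta+2\int_t^\infty f$, we have
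\[
|y(t)-w(t)|\le C\int_0^\infty e^{-cr}|f(t+r)|\,dr .
\]
\end{lem}

Next fix $\rho=e^s/s$ with $0<s<1$. If $s\le\ln2$, put $\xi:=1$ and $t_0:=1+(2-e^s)/s\ge1$. Otherwise take $\xi\in(1,e^s)$ from~\eqref{eq:known} and put $t_0:=1-(\ln\xi)/s\in(0,1)$. Let $\Omega:=\R\setminus[0,t_0]$. Define $H_*$ and $P_*$ from right to left by
\[
H_*(t)=e^{s(t-t_0)}\ \ (t\ge t_0-1),\qquad \rho H_*'(t)=P_*(t+1),\qquad
P_*=\begin{cases}1&\text{on }[0,t_0],\\ H_*&\text{on }\Omega.\end{cases}
\]
Define $Z$ from left to right by
\[
Z(t)=\frac{e^{s(1-t)}}{1-\ln\xi}\ \ (t<1),\qquad
\rho Z(t)=\int_0^1e^{s(1-r)}(Z\one_\Omega)(t-r)\,dr\ \ (t\ge1).
\]
The weight $Z(t)$ measures how much a saving at time $t$ improves the consistency. The constant in Theorem~\ref{thm:main} is
\begin{equation}\label{eq:kappa}
\kappa(\rho):=\frac12\Bigl(\int_\Omega\sqrt{Z(t)H_*'(t)}\,dt\Bigr)^2 .
\end{equation}

\begin{lem}\label{lem:profile}
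\begin{enumerate}
\item[(a)] We have $\rho H_*(0)=\int_0^{t_0}Z=\chi_\infty(\rho)$. The function $H_*$ is positive and increasing, $\rho H_*(t)=\int_{-\infty}^{t+1}P_*$, and $H_*(t+1)\ge\rho H_*(t)$ for $t\le-1$. On $[1,\infty)$, the function $Z$ is zero if $s\le\ln2$ and positive otherwise. Moreover $Z(t)P_*(t+1)\le Ce^{-c|t|}$.
\item[(b)] Let $t_1\le0$. Suppose that $\rho H'(t)=P(t+1)$ for $t\ge t_1$, and that $H$ and $P$ are $O(e^{st})$ on $[t_1,\infty)$. Put
\[
\Psi(t):=\rho e^{-st}H(t)-\int_t^{t+1}e^{s(1-u)}P(u)\,du .
\]
Then $\Psi'(t)=e^{s(1-t)}(P(t)-H(t))$, and
\begin{equation}\label{eq:identity}
\rho H(0)=\frac{\Psi(t_1)}{1-\ln\xi}+\int_0^{t_0}ZP-\int_{\Omega\cap[t_1,\infty)}Z\,(H-P).
\end{equation}
\end{enumerate}
\end{lem}

\section{Randomized Algorithms}\label{sec:alg}

Throughout this section, costs are scaled so that $\opt(\Tpred)=1$.

\subsection{Algorithm Description}

The parameters are a target robustness $\rho$, numbers $\lambda\in(0,1]$ and $\eta\in(0,1/2)$, a set $K\subseteq(0,\infty)\setminus\{1\}$ of budgets on which we try to save, and a \emph{credit} $\phi(x)\ge(\rho+1)\eta x$ for each $x\in K$. The credit is a budget that the previous phase will be known to have reached.

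\paragraph{Spending a Budget}
To each budget $x>0$ we assign a list $L(x)$ of options and a price $p(x)$. If $x\notin K$, let $L(x):=b(x)$, $p(x):=x$, and $\phi(x):=0$. If $x\in K$, sort $b(x)$ by decreasing cost and delete the longest suffix whose total cost is at most $\phi(x)$. What remains is $L(x)$. We call $x\in K$ \emph{split} if $L(x)$ costs more than $\max\{\fl x,(1-\eta)x\}$. For $x\in K$, put
\[
p(x):=\begin{cases}x,&\text{if $x$ is split},\\ \max\{\fl x,(1-\eta)x\},&\text{otherwise}.\end{cases}
\]
In all cases $L(x)$ costs at most $p(x)$.

\begin{lem}\label{lem:list}
If at least $D(\phi(x))$ days are covered before $L(x)$ is appended, then at least $D(x)$ days are covered afterwards. If $x$ is split, then $L(x)$ has at least two options, each costing more than $\phi(x)-\eta x$. If in addition $\opt(T)\le(1-\eta)x/2$, then at most $x-\rho\eta x$ is paid for $L(x)$.
\end{lem}

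\begin{proof}
The deleted options cover at most $D(\phi(x))$ days, which gives the first claim. Let $x$ be split. Since $L(x)$ costs more than $\fl x$, it has at least two options. As $b(x)$ is a cheapest solution, it then contains no option of infinite duration. The deleted options cost less than $\eta x$ in total. The last and cheapest option of $L(x)$ was not deleted, so it costs more than $\phi(x)-\eta x\ge\rho\eta x$.

The other options of $L(x)$ have total cost $x'>(1-\eta)x/2$. They cover $D(x')$ days, since otherwise exchanging them for $b(x')$ would improve $b(x)$. So if $\opt(T)\le(1-\eta)x/2$, the last option is not paid for.
\end{proof}

\paragraph{Choosing the Budgets}
We use a nominal budget $H(t)$, an actual budget $X(t)$, and its price $P(t):=p(X(t))$, related by
\begin{equation}\label{eq:system}
\begin{aligned}
\rho H'(t)&=P(t+1),\\
X(t)&=\max\bigl\{(1-\eta m(t))H(t),\ \one[H(t)\ge\lambda]\bigr\},\\
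m(t)&=\bigl|\{u\in(t,t+1]: X(u)\text{ is split and }(1-\eta)X(u)\ge2H(t)\}\bigr|.
\end{aligned}
\end{equation}
We start from an exponential solution for large $t$ and extend it to the left. This is possible as long as $H>0$. Indeed, $X$ on $[t,\infty)$ determines $H$ on $[t-1,\infty)$. A split budget $X(u)$ differs from $1$, so it is at most $H(u)$. Thus only times $u$ with $H(u)\ge2H(t')$ are counted in $m(t')$, and by continuity of $H$ this determines $m$ and $X$ slightly to the left of $t$.

Note that $P\ge(1-\eta)X\ge(1-\eta)^2H$, so $H$ is strictly increasing. Also $P\le X\le H$, except where $\lambda\le H<1$; there $P=X=1$.

The algorithm samples $U$ uniformly from $[0,1)$ and appends the lists $L(X(U+k))$, $k\in\mathbb{Z}$, in increasing order of $k$. We call $U+k$ the \emph{time} of the phase.

\begin{lem}\label{lem:valid}
Suppose that $H>0$ and $X(t-1)\ge\phi(X(t))$ for all $t\in\R$. Then the algorithm is $\rho$-robust and $\rho\lambda$-consistent.
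\end{lem}

\begin{proof}
Positivity of $H$ gives $\int_{-\infty}^{t+1}P\le\rho H(t)$. Hence $H$ and $X$ tend to $0$ at $-\infty$, and all sufficiently early lists are empty. By Lemma~\ref{lem:list} and induction, at least $D(X(u))$ days are covered after the phase at time $u$. So if $X\ge\opt(T)$ on $(t,\infty)$, no phase after time $t+1$ is paid for, and the expected cost is at most $\int_{-\infty}^{t+1}P\le\rho H(t)$. Choosing $t$ with $H(t)=\lambda$ proves consistency.

For robustness, let $x=\opt(T)$ and $t=\sup\{u:X(u)<x\}$. If $x\ge H(t)$, we are done. Otherwise, by Lemma~\ref{lem:list}, a phase at a time $u$ counted in $m(t)$ costs at most $P(u)-\rho\eta X(u)\le P(u)-\rho\eta H(t)$. The expected cost is therefore at most $\rho(1-\eta m(t))H(t)$. Take $t_k\to t$ with $X(t_k)<x$. The function $m$ is upper semicontinuous by Fatou's lemma, so
\[
(1-\eta m(t))H(t)\le\liminf_k\,(1-\eta m(t_k))H(t_k)\le x .\qedhere
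\]
\end{proof}

\subsection{Competitive Ratio and Robustness Close to $e$}

\begin{thm}\label{thm:upcrit}
Fix $\theta$ and $\alpha\ge0$ with $\alpha^4/4>\theta$ and $I(\alpha,\theta)>1$, and let $\rho=\exp(1+\frac\theta2n^{-2/3})$. For all large $n$, every instance with at most $n$ options has a $\rho$-robust algorithm with consistency $\rho\exp(-\alpha n^{-1/6})$.
\end{thm}

\begin{proof}
Put
\[
h=n^{-1/3},\quad \eta=h^{3/2},\quad a=\alpha\sqrt h,\quad \lambda=e^{-a},\quad K=(0,\infty)\setminus\{1\},\quad \phi(x)=x/3 .
\]
All estimates below are uniform over instances and times. By Lemma~\ref{lem:list}, large budgets are not split, so they have price $(1-\eta)x$. We can thus start from $H(t)=e^{(1+\zeta)t}$, where $\zeta=-(1+o(1))\sqrt{2\eta}$ is the negative root of $\ln(1+\zeta)-\zeta=\ln(1-\eta)-\theta h^2/2$. Define
\[
z=\frac{H'}{H}-1,\qquad y(t)=\int_t^{t+1}z=\ln\frac{H(t+1)}{H(t)}-1,\qquad
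v=\Bigl(\ln\frac HP\Bigr)_+,\qquad g=\Bigl(\ln\frac PH\Bigr)_+ .
\]
The saving $v$ lies in $[0,3\eta]$. The surcharge $g$ equals $\ln(1/H)\le a$ where $\lambda\le H<1$, and vanishes elsewhere. The first equation of~\eqref{eq:system} becomes
\begin{equation}\label{eq:log}
\ln(1+z(t))=y(t)+g(t+1)-v(t+1)-\theta h^2/2 .
\end{equation}

For large $t$ we have $|y|<3\sqrt\eta$. Assume that $|y|\le3\sqrt\eta$ on $[t_1,\infty)$. We will show that $|y(t_1)|<3\sqrt\eta$. Since $y$ is continuous and would tend to infinity at a zero of $H$, it then follows that $H>0$ and $|y|<3\sqrt\eta$ on all of $\R$. In that case $X(t-1)\ge(1-\eta)H(t-1)\ge H(t)/3\ge\phi(X(t))$, and Lemma~\ref{lem:valid} proves the theorem.

The lower bound on $y(t_1)$ is immediate, because~\eqref{eq:log} gives $z\ge\exp(-3\sqrt\eta-4\eta)-1>-3\sqrt\eta$ on $[t_1,\infty)$. We prove the upper bound in three steps, working on $[t_1,\infty)$.

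\paragraph{Step 1: A Riccati Inequality}
By~\eqref{eq:log}, $z=o(1)$. So $\ln H$ has slope $1+o(1)$, and
\begin{equation}\label{eq:gmass}
2\int_{t_1}^\infty g(t+1)\,dt\le(1+o(1))a^2=(\alpha^2+o(1))h .
\end{equation}
Let $f=z-y$. Since $\eta^{3/2}=o(h^2)$, expanding~\eqref{eq:log} gives
\[
2f(t)=y(t)^2-\theta h^2-2v(t+1)+(2+o(1))\,g(t+1)+o(h^2).
\]
In particular $|f(t)|\le O(\eta)+2g(t+1)$. Put $w(t)=\zeta+2\int_t^\infty f$. Lemma~\ref{lem:renew} and~\eqref{eq:gmass} give $|y-w|\le O(\eta)+\psi$, for a function $\psi\ge0$ whose supremum and integral are both $O(h)$. Hence
\[
y-w=O(h),\qquad y^2\le w^2+O(\sqrt\eta)(\eta+\psi)=w^2+o(h^2)+o(1)\psi .
\]
Replacing $v(u+1)$ by $v(u)$ changes an integral over an interval by $O(\eta)=o(h)$. So for $t\le t'$,
\begin{equation}\label{eq:riccati}
w(t)-w(t')\le\int_t^{t'}\bigl(w^2-\theta h^2+o(h^2)-2v\bigr)+2\int_t^{t'}g(u+1)\,du+o(h).
\end{equation}
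Thus, as we move to the left, $w$ is pushed up by the term $w^2$ and by the prediction, and down by the savings.

\paragraph{Step 2: The Savings}
Fix a constant $Q>0$. Suppose that $H$ passes through $N$ option costs during $(t,t')$. We claim that
\begin{equation}\label{eq:save}
\int_t^{t'}(Qh^2-2v)\le(1+o(1))(N+1)\frac{Q^2h^4}{4}+o(h).
\end{equation}
These passages cut $[t,t']$ into $N+1$ pieces. Let $\ell(u)$ be the distance from $u$ to the left end of its piece, and let $S$ be the set of $u\in[t,t']$ for which $X(u)$ is split.

We have $X=1$ only on an interval of length $o(1)$. Ignoring this interval affects the following bounds by $O(\eta)$. Elsewhere $X=(1-\eta m)H\in K$, and so $v\ge\eta m$. Since $e^{4/5}>2$, each $u\in S$ with $u\ge t+1$ is counted in $m$ throughout $[u-1,u-4/5]$. Therefore
\[
\int_t^{t'}v\ge\eta|S|/5-O(\eta).
\]
Outside $S$ we have $P\le\max\{\fl H,(1-\eta)H\}$, so $v\ge\min\{\eta,(1-o(1))\ell\}$. Combining the two bounds with weights $h^{1/4}$ and $1-h^{1/4}$ gives
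\[
\int_t^{t'}v\ge(1-o(1))\int_t^{t'}\min\{h^{7/4}/5,\ \ell\}-o(h).
\]
As $h^2=o(h^{7/4})$, each piece contributes at most $\int_0^\infty(Qh^2-(2-o(1))\ell)_+\,d\ell=(1+o(1))Q^2h^4/4$ to the left side of~\eqref{eq:save}, apart from the single error term $o(h)$. This proves the claim.

\paragraph{Step 3: Counting the Options}
Let $\Lambda=4/(\alpha^4/4-\theta)^2$. For a small constant $\eps>0$, a large constant $A\in\eps\mathbb{Z}$, and integers $-A/\eps\le i<A/\eps$, put
\[
Q_i=\eps+\max_{i\eps\le x\le(i+1)\eps}(x^2-\theta)_+,\qquad \omega_i=\min\{\Lambda,4/Q_i^2\}.
\]
Since $\int_\R\min\{\Lambda,4/(x^2-\theta)_+^2\}\,dx=\Lambda\alpha^2+I(\alpha,\theta)$, we can fix $A$ and $\eps$ so that
\begin{equation}\label{eq:choice}
\eps\sum_i\omega_i-\Lambda\alpha^2>1 .
\end{equation}

For large $t$ we have $w=\zeta<-Ah$. Suppose that $w$ reaches $Ah$ somewhere on $[t_1,\infty)$. Let $J_i$ be the interval that starts at the last time when $w=(i+1)\eps h$ and ends at the next time when $w=i\eps h$. These intervals have disjoint interiors, and $i\eps\le w/h\le(i+1)\eps$ on $J_i$. Let $N_i$ be the number of option costs passed in the interior of $J_i$, and let $\gamma_i=(2/h)\int_{J_i}g(u+1)\,du$. Then $\sum_iN_i\le n$, and $\sum_i\gamma_i\le\alpha^2+o(1)$ by~\eqref{eq:gmass}. From~\eqref{eq:riccati}, \eqref{eq:save}, and $h^3=1/n$ we get
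\[
\eps-\gamma_i\le\frac{Q_i^2}{4}\cdot\frac{N_i}{n}+o(1).
\]
Multiplying by $\omega_i$ and summing gives $\eps\sum_i\omega_i-\Lambda\alpha^2\le1+o(1)$, contrary to~\eqref{eq:choice}. Hence $w<Ah$, and $y(t_1)\le O(h)<3\sqrt\eta$.
\end{proof}

\subsection{Fixed Robustness}

\begin{thm}\label{thm:upfixed}
Fix $\rho>e$ and $0<\kappa'<\kappa(\rho)$. For all large $n$, every instance with at most $n$ options has a $\rho$-robust algorithm with consistency $\chi_\infty(\rho)-\kappa'/n$.
\end{thm}

\begin{proof}
Choose a finite union $J$ of compact intervals in $\Omega\cap\{Z>0\}$ that avoids the points $-1$, $1$, and $t_0+(\ln2)/s$, and that satisfies
\[
\kappa'':=\frac12\Bigl(\int_J\sqrt{ZH_*'}\Bigr)^2>\kappa'.
\]
The functions $Z$ and $H_*'$ are continuous and positive on $J$. Put $t_1=\min(J\cup\{0\})-2$ and
\[
\eta=n^{-2/3},\quad \lambda=\frac{\chi_\infty(\rho)-\kappa'/n}{\rho},\quad K=H_*(J),\quad
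\phi(H_*(u))=(1-\sqrt\eta)P_*(u-1)\ \ (u\in J).
\]
Start~\eqref{eq:system} from $H=H_*$ for large $t$. We verify the hypotheses of Lemma~\ref{lem:valid}.

\paragraph{Step 1: Comparison with $H_*$}
After a shift of time by $O(\eta)$, we claim that $H(0)=\lambda$ and
\begin{equation}\label{eq:close}
H=(1+O(\eta))H_*,\qquad X=(1+O(\eta))P_*,\qquad P=(1+O(\eta))P_*\qquad\text{on }[t_1,\infty).
\end{equation}
Both $X$ and $P$ equal $(1+O(\eta))\max\{H,\one[H\ge\lambda]\}$. Let $t_*$ be the time when $H=\lambda$. For $t\ge\max\{t_*,0\}-1$,
\[
\rho H'(t)=(1+O(\eta))\max\{H(t+1),1\},\qquad \rho H_*'(t)=\max\{H_*(t+1),1\}.
\]
Integrating over a bounded number of unit steps gives $H=H_*+O(\eta)$ on this range. We have $H_*(0)=\lambda+O(1/n)$, and each of the two functions has slope at least $c$ wherever it is at least $\lambda$. So $t_*=O(\eta)$. Shift time so that $t_*=0$. Then~\eqref{eq:close} holds on $[0,\infty)$. For $t<0$ we have $P=(1+O(\eta))H$ and $P_*=H_*$, so a bounded number of further steps proves the claim.

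If $X(u)\in K$, then $X(u)=H_*(u')$ for some $u'\in J$ with $u'=u+O(\eta)$. Since $1\notin J$, the function $P_*$ is Lipschitz near $J-1$. Hence
\begin{equation}\label{eq:credit}
\phi(X(u))=(1-\sqrt\eta)(1+O(\eta))P_*(u-1)\le X(u-1),
\end{equation}
as Lemma~\ref{lem:valid} requires. Conversely, $X(u)\in K$ for all $u\in J$ outside a set of measure $O(\eta)$.

\paragraph{Step 2: Reduction to the Savings}
For $t\le t_1$ and as long as $H>0$, the budgets on $[t,t+1]$ lie below $K$ and below $\lambda$. So $P(t)=H(t)$ and $\Psi(t)=\Psi(t_1)$. If $\Psi(t_1)>0$, the definition of $\Psi$ then shows that $H$ never reaches zero. It remains to prove that $\Psi(t_1)>0$.

Outside an $O(\eta)$-neighborhood of $t_0$, we have $P=1$ on $[0,t_0]$ and $P\le H$ on $\Omega$. Inside it, these relations hold up to $O(\eta)$. So~\eqref{eq:identity} gives
\begin{equation}\label{eq:psi}
\frac{\Psi(t_1)}{1-\ln\xi}\ge W-\frac{\kappa'}{n}-O(\eta^2),\qquad
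W:=\int_{\Omega\cap[t_1,\infty)}Z\,(H-P)_+ .
\end{equation}

\paragraph{Step 3: The Savings}
Let $S$ be the set of $u\in J$ for which $X(u)$ is split. Consider the ratio $P_*(u)/P_*(u-1)$ on $J$. For $u<0$ it is at least $\rho$. Points $u>t_0$ occur in $J$ only if $s>\ln2$. For them the ratio is $e^{s(u-t_0)}$ if $1<u\le1+t_0$, and $e^s>2$ otherwise. So the ratio is continuous on $J$ and never equals $2$. On $S$ it is at least $2-o(1)$, by Lemma~\ref{lem:list} and~\eqref{eq:credit}. By compactness it is at least $2+c$ on $S$.

For $u\in S$, let $u^-=u-1$ if $u-1\in\Omega$, and let $u^-=t_0$ otherwise. Then $H_*(u^-)=P_*(u-1)$. So for a constant $c'>0$, every $t\in(u^-,u^-+c')$ lies in $\Omega\cap[t_1,\infty)$, satisfies $Z(t)H(t)\ge c'$, and counts $u$ in $m(t)$. On $\Omega$ we have $H-P\ge\eta mH$ outside an $O(\eta)$-neighborhood of $t_0$. By Fubini's theorem, $W\ge c\eta|S|$.

For $u\in J\setminus S$ with $X(u)\in K$, we have $H-P\ge\min\{\eta H,H-\fl H\}$. Combining the two bounds with weights $n^{-1/6}$ and $1-n^{-1/6}$ gives
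\[
W\ge(1-o(1))\int_JZ\min\{cn^{-5/6},\,H-\fl H\}-O(\eta^2).
\]
Cut $J$ at the times when $H$ passes an option cost, and cut it further into pieces of length at most $n^{-9/10}$. This gives at most $(1+o(1))n$ pieces. On a piece $\Pi$ with left end $u_\Pi$, the minimum is at least $H(u)-H(u_\Pi)$. Also $H'=(1+O(\eta))H_*'$ by~\eqref{eq:close}. By uniform continuity and the Cauchy--Schwarz inequality,
\[
W\ge(1-o(1))\sum_\Pi Z(u_\Pi)H_*'(u_\Pi)\frac{|\Pi|^2}{2}-O(\eta^2)\ge\frac{\kappa''-o(1)}{n}.
\]
Since $\eta^2=o(1/n)$ and $\kappa''>\kappa'$, inequality~\eqref{eq:psi} gives $\Psi(t_1)>0$.
\end{proof}

\section{Lower Bounds}\label{sec:lb}

\subsection{Auxiliary Problem}

In the \emph{button problem} of~\cite{SLLA}, buttons have prices $b_1<\dots<b_n$, and we click buttons until we click one whose index is at least an unknown $j$. The next lemma combines a lossless reduction to this problem with a certificate of hardness. Given a \emph{grid} $\tau_1<\dots<\tau_n$ and real numbers $b_1,\dots,b_n$, the associated \emph{step function} is $0$ before $\tau_1$ and equals $b_j$ on the \emph{cell} $[\tau_j,\tau_{j+1})$, where $\tau_{n+1}=\infty$.

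\begin{lem}\label{lem:cert}
Let $P$ be such a step function, let $F(t)=\int_{-\infty}^tP_+$, and let $\chi\le\rho$. Suppose that, for some $k$ with $b_k>0$,
\[
F(\tau_k+1)>\chi b_k,\qquad\text{and}\qquad F(\tau_j+1)>\rho b_j\ \text{ for all $j\ne k$ with $b_j>0$}.
\]
Then some instance with at most $n$ options has no $\chi$-consistent $\rho$-robust algorithm.
\end{lem}

\begin{proof}
Discard every $j$ with $b_j\le\max\{0,b_1,\dots,b_{j-1}\}$. This can only increase $F$. If $k$ is discarded, let any remaining index take its role. After renumbering and a small perturbation, we may assume that $0=:b_0<b_1<\dots<b_n$ are rational. Choose an integer $N\ge2$ with $Nb_1\ge\sum_jb_j$. Take the options $(N^j,b_j)$ and the prediction $N^k$. Then $\opt(N^j)\le b_j$.

Fix an algorithm. Let $\mathcal R$ consist of $n$ and of those indices that exceed all earlier ones among its first $N$ purchases. For $T=N^j$, the algorithm pays at least as much as clicking the buttons of $\mathcal R$ in increasing order, up to the first index that is at least $j$. To see this, note that $N-1$ options of index below $j$ do not cover $T$ days. So either the algorithm buys all these clicked indices, or it makes $N$ purchases and pays at least $\sum_ib_i$.

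Let $\nu_i$ be the number of elements of $\mathcal R$ below $i$, and let $\sigma_i=\E\nu_i$. There are $\nu_j+1$ clicks, and at least $(\nu_j+1-\nu_i)_+$ of them have index at least $i$. By Jensen's inequality, the expected cost for $T=N^j$ is at least
\[
\sum_i(b_i-b_{i-1})(\sigma_j+1-\sigma_i)_+ .
\]
Choose $j$ to maximize $\sigma_j-\tau_j$. Then $\sigma_j-\sigma_i\ge\tau_j-\tau_i$ for all $i$. So the sum is at least $\sum_i(b_i-b_{i-1})(\tau_j+1-\tau_i)_+=F(\tau_j+1)$, which violates consistency or robustness.
\end{proof}

\subsection{Competitive Ratio and Robustness Close to $e$}

\begin{thm}\label{thm:lbcrit}
Fix $\theta$ and $\alpha\ge0$ with $\alpha^4/4>\theta$ and $I(\alpha,\theta)<1$, and let $\rho=\exp(1+\frac\theta2n^{-2/3})$. Then $\chi_n(\rho)\ge e-(e\alpha+o(1))n^{-1/6}$. If $\alpha=0$, then $\rho_n\ge\rho$ for all large $n$.
\end{thm}

\begin{proof}
We first construct a test function. Let $Y$ solve $Y''=\theta Y+1$ with $Y(0)=Y'(0)=0$. Then $Y'^2=\theta Y^2+2Y$. So $x=Y'/Y$ satisfies
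\[
Y=\frac{2}{x^2-\theta},\qquad x'=-\frac{x^2-\theta}{2}.
\]
It decreases from $+\infty$ and reaches $\alpha^2/2$ at some $r_0>0$. Changing variables gives $2\int_0^{r_0}Y=I(\alpha,\theta)$.

Let $V(r)=Y(r_0-|r|)$ for $|r|\le r_0$, and let $V=0$ elsewhere. Fix $\eps>0$ with $I(\alpha,\theta)+2r_0\eps<1$. For a small constant $\delta>0$, put $\Phi=(V-\delta)/(V(0)-\delta)$. Then $\Phi(0)=1$, and
\[
\Phi'(0-)-\Phi'(0+)=\alpha_\delta^2,\qquad \alpha_\delta:=\alpha\sqrt{V(0)/(V(0)-\delta)} .
\]
Below, $\Phi''$ denotes the pointwise second derivative. If $\delta$ is small enough, then for $0<|r|<r_0$,
\begin{equation}\label{eq:margin}
\Phi''-\theta\Phi-\frac{\Phi}{V+\eps}=\frac{1}{V(0)-\delta}\Bigl(\theta\delta+\frac{\eps+\delta}{V+\eps}\Bigr)\ge\mu
\end{equation}
for a constant $\mu>0$.

\paragraph{The Prices}
Put $h=n^{-1/3}$, $a=\alpha_\delta\sqrt h$, and
\[
q(t)=-\tfrac12h^2\Phi''(ht)+(a-t)\one_{[0,a]}(t),\qquad f(t)=q(t+1).
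\]
Take $y$ and $w$ from Lemma~\ref{lem:renew} with $\zeta=0$. Since $a^2=\alpha_\delta^2h$, we have $w(t)=h\Phi'(h(t+1))$ outside an interval of length $a$, and $w=O(h)$ everywhere. Also $\int|f|=O(h)$, so the supremum and the integral of $|y-w|$ are $O(h)$. Hence $G(t):=\Phi(+\infty)-\int_t^\infty(y+f)$ satisfies, uniformly on $\R$,
\[
G(t)=\Phi(ht)+O(h),\qquad G'(t)=G(t+1)-G(t)+f(t)=o(1).
\]
Let $B(t)=e^tG(t)$. Then $eB'(t)=B(t+1)+e^{t+1}q(t+1)$ and $B(-\infty)=0$, so
\begin{equation}\label{eq:B}
eB(t)=\int_{-\infty}^{t+1}\bigl(B(u)+e^uq(u)\bigr)\,du .
\end{equation}

Choose a grid from $-r_0/h$ to $r_0/h$ that contains $0$ and $a$ and has no point between them. Let its other gaps have length $(1+o(1))h^2/(V(ht)+\eps)$ at position $t$. It has $(I(\alpha,\theta)+2r_0\eps+o(1))n\le n$ points. Put $b_j=B(\tau_j)$, except that the point $\tau_k=0$ receives
\[
b_k=\max_{0\le u\le a}\bigl(B(u)+e^u(a-u)\bigr)=1+a+O(h).
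\]
Let $P$ be the associated step function.

\paragraph{Verification}
Let $\tau$ be a grid point with $B(\tau)>0$. Then $V(h\tau)\ge\delta-O(h)$, so $\tau$ is at distance at least $c/h$ from both ends of the grid. By~\eqref{eq:B},
\begin{equation}\label{eq:excess}
F(\tau+1)-\rho B(\tau)\ge\int_{-\infty}^{\tau+1}\bigl(P(u)-B(u)-e^uq(u)\bigr)\,du+(e-\rho)B(\tau).
\end{equation}
We have $B'(u)=e^u(\Phi(hu)+o(1))$. So a bounded cell $\Pi$ other than $[0,a)$ contributes
\[
\frac{h^2}{2}\int_\Pi e^u\Bigl(\Phi''(hu)-\frac{\Phi(hu)}{V(hu)+\eps}+o(1)\Bigr)du
\ \ge\ \frac{h^2}{2}\int_\Pi e^u\bigl(\theta\Phi(hu)+\mu-o(1)\bigr)du
\]
to the integral, by~\eqref{eq:margin}. The remaining parts each contribute at least $-o(h^2)e^\tau$:
\begin{itemize}
\item on $[0,a)$, the integrand is at least $-O(h^2)e^u$ by the choice of $b_k$, and $a=o(1)$;
\item on the last, incomplete, ordinary cell, the integrand is $O(h^2)e^u$ and the length is $O(h^2)$;
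\item to the left of the grid, the integrand is $O(e^u)$ and $u\le\tau-c/h$.
\end{itemize}
As $\Phi$ is Lipschitz, the integral in~\eqref{eq:excess} is at least $\frac12h^2e^{\tau+1}(\theta\Phi(h\tau)+\mu-o(1))$. The last term of~\eqref{eq:excess} equals $-\frac12h^2e^{\tau+1}(\theta\Phi(h\tau)+o(1))$. Therefore $F(\tau+1)>\rho B(\tau)$ for large $n$.

Lemma~\ref{lem:cert} now applies with $\chi=\rho B(0)/b_k=e(1-\alpha_\delta\sqrt h+O(h))$. Letting $\delta\to0$ gives the first claim. If $\alpha=0$, then $a=0$ and $\chi=\rho$, which gives the second.
\end{proof}

\subsection{Fixed Robustness}\label{sec:lbfixed}

\begin{thm}\label{thm:lbfixed}
For each fixed $\rho>e$, we have $\chi_n(\rho)\ge\chi_\infty(\rho)-(\kappa(\rho)+o(1))/n$.
\end{thm}

\begin{proof}
Take a grid of at most $n$ points that contains $0$ and has no point in $(0,t_0]$. Let $\widehat P$ be the step function with values $P_*(\tau_j)$, and put $\Delta=\int_\Omega Z(P_*-\widehat P)$. We first show that
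\begin{equation}\label{eq:grid}
\chi_n(\rho)\ge\chi_\infty(\rho)-\Delta .
\end{equation}

Fix $\eps\in(0,1)$. We seek a nonnegative step function $P$ with value $1$ at the grid point $0$ and value $(1-\eps)H(\tau)$ at every other grid point $\tau$, where $\rho H(t)=\int_{-\infty}^{t+1}P$. Iterate these equations starting from $P=0$. The iterates increase, and by Lemma~\ref{lem:profile}(a) they stay below $\widehat P\le P_*$. Their limit is the desired $P$.

We have $H\le H_*$ and $H'\le H_*'$. Hence $H-P\le P_*-\widehat P+\eps H_*$ on $\Omega$. This uses $H\le H_*$ to the left of the grid and on the cell of $0$, and $H(t)-H(\tau)\le H_*(t)-H_*(\tau)$ on the cell of any other $\tau$. Since $\Psi$ vanishes far to the left,~\eqref{eq:identity} gives
\[
\rho H(0)\ge\chi_\infty(\rho)-\Delta-\eps\int_\Omega ZH_* .
\]
Lemma~\ref{lem:cert} applies with every $\chi<\rho H(0)$. Letting $\eps\to0$ proves~\eqref{eq:grid}.

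It remains to choose the grid. Fix a small $\eps>0$, and let $M=\lceil\eps^{-1/2}\rceil$. Place $(1-\eps)n+O(1)$ points in $\Omega\cap[-M,M)$ with density proportional to $\sqrt{ZH_*'}+\eps$. A cell of length $\ell$ contributes $(ZH_*'+o(1))\ell^2/2$ to $\Delta$, apart from boundedly many cells at endpoints and discontinuities, which contribute $O(n^{-2})$. So this range contributes at most
\[
\frac{(\sqrt{2\kappa(\rho)}+2M\eps)^2+o(1)}{2(1-\eps)n}.
\]
In each interval $[i,i+1)$ outside $[-M,M)$, place $\lfloor ne^{-c|i|/2}\rfloor$ equally spaced points starting at $i$, with $c$ as in Lemma~\ref{lem:profile}(a). By that lemma, the interval contributes $O(e^{-c|i|/2}/n)$ to $\Delta$. This also holds if it receives no point, since then $e^{-c|i|/2}<1/n$. In total, these intervals use $O(e^{-cM/2})n<\eps n/2$ points and contribute $O(e^{-cM/2})/n$. Letting $n\to\infty$ and then $\eps\to0$ proves the theorem.
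\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\theta<0$ we have $I(0,\theta)=2\pi|\theta|^{-3/2}$. So Theorems~\ref{thm:upcrit} and~\ref{thm:lbcrit} with $\alpha=0$ give~(i).

For $\theta>-(2\pi)^{2/3}$, the function $I(\cdot,\theta)$ is continuous and strictly decreasing on its domain. It tends to $0$ at infinity, and it exceeds $1$ near the left end of the domain. The same two theorems, applied on either side of the solution of $I(\alpha,\theta)=1$, give~(ii). For $\theta=0$ we have $I(\alpha,0)=64/(3\alpha^6)$, so $\alpha=2\cdot3^{-1/6}$.

Theorems~\ref{thm:upfixed} and~\ref{thm:lbfixed} give~(iii).
\end{proof}

The proof of Lemma~\ref{lem:cert} converts ski rental algorithms into button algorithms without loss, and its lower bound holds for button algorithms. So Theorem~\ref{thm:main} also holds for the button problem with $n$ buttons, that is, for online bidding with $n$ possible targets.

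\section{Computing the Best Trade-off of an Instance}\label{sec:comp}

The next result combines the trimming technique for knapsack~\cite{IK} with approximate separation in the ellipsoid method~\cite{KK,GLS}.

\begin{thm}\label{thm:fptas}
Suppose we are given an instance and rationals $1\le\chi\le\rho$ and $\eps\in(0,1)$. In time polynomial in the input size and $1/\eps$, we can either conclude that the instance has no $\chi$-consistent $\rho$-robust algorithm, or construct a $(1+\eps)\chi$-consistent $(1+\eps)\rho$-robust algorithm for it.
\end{thm}

\begin{proof}
It suffices to lose a factor $1+O(\eps)$. We may assume that some option has finite duration. Let $r$ be the least $c_i/d_i$ among such options, let $c_{\max}=\max_ic_i$, and put $M=\max\{\Tpred,\lceil c_{\max}/(\eps r)\rceil\}$.

\emph{Finite horizon.} An algorithm that is $\rho'$-robust for $T\le M$ extends to a $(1+2\eps)\rho'$-robust one as follows. If an option of infinite duration exists, append it once $M$ days are covered. A sequence that pays for it has already paid at least $rM\ge c_{\max}/\eps$. Otherwise, repeat an option of rate $r$. In this case $rT\le\opt(T)\le rT+c_{\max}$, so the expected cost for $T>M$ is at most
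\[
\rho'(rM+c_{\max})+r(T-M)+c_{\max}\le(1+2\eps)\rho'\opt(T).
\]
From now on, all durations are capped at $M$.

\emph{An oracle.} Let $\cost_S(T)$ be the amount that a sequence $S$ pays in a season of length $T$. Given $0=T_0<T_1<\dots<T_m\le M$ and weights $y_j\ge0$, we can minimize $\sum_jy_j\cost_S(T_j)$ within a factor $1+\eps$, over sequences that cover $M$ days.

In this objective, an option bought after $t$ days have been covered is charged its cost times $\sum_{j:T_j>t}y_j$, a weight that is nonincreasing in $t$. Consider sequences of \emph{bundles}, each made of $2^k\le M$ copies of one option and charged entirely at the weight of its first copy. This never underestimates the objective. Purchases made at times in the same interval $[T_{j-1},T_j)$, or after $T_m$, have equal weights and can be regrouped. So the optimum is attained with at most $N=(m+1)n\lceil1+\log_2M\rceil$ bundles.

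Build the pairs (charge, days covered) one bundle at a time, allowing empty bundles. After each round, divide the charges into geometric classes of ratio $1+\eps/(2N)$, and keep only a pair with the most days in each class. Covering more days never increases later weights. By induction, the total loss is at most $(1+\eps/(2N))^N\le1+\eps$, and the running time is polynomial. With a single weight, the oracle gives an estimate $o(T)\in[\opt(T),(1+\eps)\opt(T)]$.

\emph{Checkpoints.} Given $T_{j-1}<M$, put $v=(1+\eps)\,o(T_{j-1}+1)$. By binary search, find $T_j\in(T_{j-1},M]$ such that $o(T_j)\le v$, and either $T_j=M$ or $o(T_j+1)>v$. This reaches $M$ in polynomially many steps, and $\opt(T_j)\le(1+\eps)^2\opt(T_{j-1}+1)$. Insert $\Tpred$ as a further checkpoint. Let $B_j=\chi\,o(T_j)$ if $T_j=\Tpred$, and $B_j=\rho\,o(T_j)$ otherwise.

A $\chi$-consistent $\rho$-robust algorithm satisfies $\E\cost_S(T_j)\le B_j$ for all $j$. Conversely, since costs are monotone in $T$, it suffices to meet these inequalities within a factor $1+2\eps$.

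\emph{The distribution.} Run the ellipsoid method on the system
\[
y\ge0,\qquad \sum_jy_jB_j=1,\qquad \sum_jy_j\cost_S(T_j)\ge1+2\eps\ \text{ for all $S$},
\]
using the sequence returned by the oracle as a candidate violated constraint. If that constraint holds at some $y$ satisfying the first two conditions, then every $S$ has objective at least $(1+2\eps)/(1+\eps)>1$. So no distribution meets all the bounds $B_j$. Otherwise the method finds polynomially many sequences whose constraints make the system infeasible. By linear programming duality, a distribution on these sequences satisfies $\E\cost_S(T_j)\le(1+2\eps)B_j$ for all $j$, and we compute it by solving a linear program.
\end{proof}

Taking $\eps=n^{-2}$ shows that the upper bounds of Theorem~\ref{thm:main} are attained in polynomial time.

\appendix
\section{Deferred Proofs in Section~\ref{sec:prelim}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:renew}]
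Define $R(r)=e^r$ on $[0,1]$, and $R(r)=\int_{r-1}^rR$ for $r>1$. Substitution shows that $y(t)=\zeta+\int_0^\infty R(r)f(t+r)\,dr$ is a solution. The difference of two solutions equals its own forward average and vanishes for large $t$. Moving left in steps of length $1/2$ shows that it vanishes everywhere. So it suffices to prove that $|R(r)-2|\le Ce^{-cr}$.

Suppose that $R$ takes values in $[m,m+\omega]$ on $(k-1,k]$, where $k\ge1$. By averaging, it does so on $(k-1,\infty)$, and hence it is $\omega$-Lipschitz on $(k,\infty)$. By symmetry, assume that $R(k+)\ge m+\omega/2$. Then $R\ge m+\omega/4$ on $(k,k+\frac14]$. Averaging gives $R\ge m+\omega/16$ on $(k+\frac14,k+1]$, and then $R\ge m+\omega/32$ on $(k+1,k+\frac54]$. So the range of $R$ shrinks by a factor $31/32$ in each step of length $5/4$, and $R$ converges exponentially fast.

Finally, $\int_0^1(1-r)R(x-r)\,dr$ has derivative zero for $x>1$ and equals $1$ at $x=1$. So the limit of $R$ is $2$.
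\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:profile}]
The equalities $\rho H_*(0)=\int_0^{t_0}Z=\chi_\infty(\rho)$ follow by direct computation. For $s\le\ln2$, the two expressions are $1/s-(t_0-1)$ and $(e^s-1)/s$. For $s>\ln2$, they are $\xi/s$ and $(e^s-\xi)/(s(1-\ln\xi))$.

For $t\ge1$, the definition of $Z$ reads
\[
e^{st}Z(t)=s\int_{t-1}^te^{su}(Z\one_\Omega)(u)\,du .
\]
This gives the claims about the sign of $Z$. Since $s<1$, it also shows that $e^{st}Z(t)$ decays exponentially as $t\to\infty$. Put $\gamma=1/(1-\ln\xi)$. The same formula gives $Z(1)=\gamma\ln\xi=\gamma-1$, and $\rho Z'(t)=-(Z\one_\Omega)(t-1)$ for $t>1$.

We now prove~(b). The formula for $\Psi'$ follows by differentiation, using $s\rho=e^s$. Integration by parts gives
\[
\int_1^\infty ZP=\int_1^\infty Z(u)\,\rho H'(u-1)\,du=-(\gamma-1)\rho H(0)+\int_{t_0}^\infty ZH .
\]
Adding $\gamma\Psi(0)=\gamma\rho H(0)-\int_0^1ZP$ yields~\eqref{eq:identity} for $t_1=0$. The general case follows from $\gamma\Psi(0)=\gamma\Psi(t_1)-\int_{t_1}^0Z(H-P)$.

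To finish~(a), apply~\eqref{eq:identity} to $H_*$ and $P_*$. It shows that $\Psi=0$ on $(-\infty,0]$, that is,
\[
\rho H_*(t)=\int_0^1e^{s(1-r)}P_*(t+r)\,dr\qquad(t\le0).
\]
So $H_*$ has no largest zero. It is therefore positive and increasing, and $P_*\ge H_*$.

Let $\beta(t)=e^{-st}H_*(t)$. Then $\beta'(t)\ge s\int_t^{t+1}\beta'$. On any right half-line, the essential infimum $\iota$ of $\beta'$ is finite and satisfies $\iota\ge s\iota$. So $\beta$ is nondecreasing. For $t\le-1$ we get $\beta(t)=s\int_t^{t+1}\beta\le s\beta(t+1)$, which means that $H_*(t+1)\ge\rho H_*(t)$. Thus $\beta$ decays exponentially as $t\to-\infty$. This gives $\rho H_*(t)=\int_{-\infty}^{t+1}P_*$. Together with the decay of $e^{st}Z(t)$ at $+\infty$, it also gives $Z(t)P_*(t+1)\le Ce^{-c|t|}$.
\end{proof}

\end{document}
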